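\documentclass[11pt,a4paper]{amsart}
\usepackage{a4,amssymb}

\title[Branch points of HSL tori]{Counting the branch points of Hamiltonian
stationary Lagrangian tori in $\mathbb{R}^4$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ct}{\mathbb{C}^\times}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\caY}{\mathcal{Y}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
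\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We bound the branching of a weakly conformal Hamiltonian stationary Lagrangian
torus in $\R^4$ by the area of the polygon spanned by its frequencies. The
inequality is sharp, and it determines the maximal number of branch points in
every moduli space to within a factor $1.21$. We also prove that, when the
frequencies satisfy no short integer relation, a torus whose branch number is
comparable to its Willmore energy is given by a trinomial. In that case we
obtain the exact maximum, and the optimal bound $3\sqrt3/8\pi^2$ for the ratio
of branch number to Willmore energy.
\end{abstract}

\maketitle

\section{Introduction.}

A Lagrangian surface in $\R^4\simeq\C^2$ is called Hamiltonian stationary (HSL)
when it is critical for area among its Hamiltonian deformations. By Oh
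\cite{Oh} this means that its Lagrangian angle $\beta$ is harmonic. On a torus
$\C/\Gamma$ we may then take $\beta=2\pi\ip{\beta_0}{z}$, where
$\ip{z}{w}=\Re(z\bar w)$ and the Maslov class $\beta_0$ lies in the dual lattice
$\Gamma^*$. H\'elein \& Romon \cite{HelR,HelR2} found all the weakly conformal
HSL tori $f:\C/\Gamma\to\R^4$. They are trigonometric polynomials, and the set
$\Delta_f=-\Delta_f$ of Fourier frequencies of the $\R^4$-valued function
$e^{-i\beta/2}f_x$ lies in
\[
\Gamma^*_{\beta_0}=\{\gamma\in\tfrac12\beta_0+\Gamma^*:\
|\gamma|=\tfrac12|\beta_0|,\ \gamma\neq\pm\tfrac12\beta_0\}.
\]
For given $(\Gamma,\beta_0)$ they all have the same Willmore energy
$W=\int|H|^2=\pi^2|\beta_0|^2\Area(\C/\Gamma)$.

These maps need not be immersions. The main theorem of McIntosh \& Romon
\cite{McIR} identifies their space of spectral data $\caS(\Gamma,\beta_0)$ with
$\CP^{N-1}$, where $N=\#\Gamma^*_{\beta_0}$, and shows that $p$ is a branch
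point exactly when the sheaf $\caL_p$ belonging to the base point $p$ lies on
two hyperplanes $\Theta_0$ and $\Theta_\infty$. Our purpose is to make this
theorem quantitative: how often, and to what order, can an orbit
$p\mapsto\caL_p$ meet $\Theta_0\cap\Theta_\infty$?

Write $m_p$ for the order to which $df$ vanishes at $p$, and $b(f)=\sum_pm_p$.
We know of two earlier upper bounds. For generic orbits with
$\beta_0\in2\Gamma^*$, an intersection count in $\CP^1\times\CP^1$
\cite[\S5.2]{McIR} gives at most $8lm$ isolated branch points, where
$[-l,l]\times[-m,m]$ is the box enclosing $\Gamma^*_{\beta_0}$ in a basis of
$\Gamma^*$. Secondly, the branch points are the zeroes of a Dirac eigenspinor
\cite{HelR2}, so that
\begin{equation}\label{eq:old}
b(f)\leq W/4\pi
\end{equation}
by Branding's estimate \cite{Bra}, or by the quaternionic Pl\"ucker formula of
Ferus, Leschke, Pedit \& Pinkall \cite{FLPP}.

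For a region $Q$ of the frequency plane let $|Q|$ be its area, in units for
which a fundamental cell of $\Gamma^*$ has area $1$. Let $P_f\subseteq P$ be
the convex hulls of $\Delta_f\subseteq\Gamma^*_{\beta_0}$, and let $T$ be a
triangle of greatest area with vertices in $\Gamma^*_{\beta_0}$. Let
$B(\Gamma,\beta_0)$ be the maximum of $b(f)$ over $\caS(\Gamma,\beta_0)$. We
prove:

\begin{thm}\label{thm:main}
Every weakly conformal HSL torus satisfies
\begin{equation}\label{eq:main}
\sum_p\frac{m_p(m_p+1)}{2}\leq|P_f|.
\end{equation}
Whenever $N\geq4$ the space $\caS(\Gamma,\beta_0)$ contains a torus with
exactly $2|T|$ branch points, all simple, and
\begin{equation}\label{eq:twosided}
\frac{3\sqrt3}{2\pi}|P|\leq2|T|\leq B(\Gamma,\beta_0)\leq|P|.
\end{equation}
If $N=4$ or $N=6$ then $B(\Gamma,\beta_0)=2|T|=|P|$.
\end{thm}

Since $|P|\leq4lm$, inequality \eqref{eq:main} at least halves the bound of
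\cite{McIR}, and it needs no genericity. It also strengthens \eqref{eq:old} on
both sides: the left is now quadratic in the orders, while $W/4\pi$ is the area
of the disc circumscribing $P$. Tori with branch points of higher order for
which \eqref{eq:main} is an equality arise from root systems (remark
\ref{rem:weyl}).

We expect that $B(\Gamma,\beta_0)=2|T|$ for every $N\geq4$, and our second
theorem is directed at this. Call $f$ \emph{trinomial} if, after a rotation by
an element of $SU(2)$, its first complex coordinate has exactly three
non-constant Fourier modes. The tori which realise the value $2|T|$ above are
of this kind. For a set $\{\pm\gamma_1,\ldots,\pm\gamma_n\}$ with $2n$
elements, a \emph{relation} is an equation $\sum\nu_j\gamma_j=0$ with
$\nu\in\Z^n\setminus\{0\}$, and its \emph{length} is $\sum|\nu_j|$.

\begin{thm}\label{thm:inverse}
For each $\e>0$ there is an integer $K(\e)$, independent of $\Gamma$, $\beta_0$
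and $N$, with the following property. If a weakly conformal HSL torus has
$b(f)\geq\e W$ and $\Delta_f$ has no relation of length at most $K(\e)$, then
$f$ is trinomial.
\end{thm}

\begin{cor}\label{cor:exact}
Set $\e_0=3\sqrt3/8\pi^2$.
\begin{enumerate}
\item If $2|T|\geq\e W$ and $\Gamma^*_{\beta_0}$ has no relation of length at
most $K(\e)$, then $B(\Gamma,\beta_0)=2|T|$ and only trinomial tori attain this
maximum.
\item If $\Delta_f$ has no relation of length at most $K(\e_0)$, then
$b(f)\leq\e_0W$. The constant $\e_0$ cannot be lowered, even if $K(\e_0)$ is
replaced by a larger number.
\item Let $\Gamma=\Z[i]$ and $r\geq2$. Among the $r$-tuples of Gaussian primes
of norm at most $X$, the proportion whose product $\beta_0$ has $N=2^{r+1}-2$
and $B(\Gamma,\beta_0)=2|T|$ tends to $1$ as $X\to\infty$.
\end{enumerate}
\end{cor}

We have not been able to prove $B(\Gamma,\beta_0)=2|T|$ or $b(f)\leq\e_0W$
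without extra hypotheses. For the remaining moduli spaces our best result is
\eqref{eq:twosided}. Also, $K(\e)$ comes from a compactness argument and is not
explicit.

Inequality \eqref{eq:main} is proved in \S3 by combining a degree argument with
the theorem of Kushnirenko and Bernstein. For theorem \ref{thm:inverse} we view
the torus from a random base point, an idea taken from Bourgain's work on toral
eigenfunctions \cite{Bou} (see also \cite{BucW,Sar}). Here the Fourier
coefficients are arbitrary, so the limiting field need not be Gaussian, and the
work in \S4 is to decide when it can have zeroes. A second passage to the limit
then shows that $f$ is exactly trinomial, rather than merely close to a
trinomial torus.

\section{HSL tori and their spinors.}

\subsection{The linear equation.}
Define $L(w_1,w_2)=(-\bar w_2,\bar w_1)$ on $\C^2$. As in \cite[\S2]{McIR}, a
weakly conformal HSL torus of Maslov class $\beta_0$ is a non-constant smooth
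map $f=(f_1,f_2):\C/\Gamma\to\C^2$ with
\begin{equation}\label{eq:hsl}
f_y=e^{i\beta}Lf_x,\qquad z=x+iy.
\end{equation}
We have $\beta_0\neq0$, since otherwise $f$ is harmonic. From now on we use
$\pi\bar\beta_0z$ as the coordinate, and call it $z$ again, so that $\beta=2x$
and $W=\Area(\C/\Gamma)$. We put $e_s(z)=e^{i\ip{s}{z}}$. The frequencies of
$\Gamma$-periodic functions then form the lattice $\Lambda=2\pi\Gamma^*$, which
contains $2$, and $\gamma\mapsto2\gamma/\beta_0$ identifies
$\Gamma^*_{\beta_0}$ with
\[
\fS=\{s\in1+\Lambda:\ |s|=1,\ s\neq\pm1\}.
\]
We regard $\Delta_f$, $P_f$, $P$ and $T$ as lying in the $s$-plane, where
\begin{equation}\label{eq:area}
|Q|=\frac{W}{4\pi^2}\Area(Q).
\end{equation}

By a \emph{spinor} we will mean a smooth map $u=(\phi,\psi):\C\to\C^2$, not
necessarily periodic, which solves
\begin{equation}\label{eq:dirac}
2\phi_z=i\psi,\qquad2\psi_{\bar z}=i\phi.
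\end{equation}
A spinor satisfies $\Delta u=-u$ and is therefore real analytic. The next
statement is the classification of H\'elein \& Romon \cite{HelR,HelR2} in the
form we need.

\begin{prop}
The assignment $f\mapsto u=2e^{-ix}(\partial_{\bar z}f_1,\partial_zf_1)$ is a
bijection from the weakly conformal HSL tori with $f(0)=0$ onto the non-zero
spinors
\begin{equation}\label{eq:fourier}
u=\sum_{s\in\fS}a_se_s\,(1,\bar s),\qquad a_s\in\C.
\end{equation}
Moreover $|u|^2=2|f_x|^2$, and $\Delta_f=\{s:(a_s,a_{-s})\neq(0,0)\}$.
\end{prop}

\begin{proof}
Equation \eqref{eq:hsl} and the definition of $u$ are together equivalent to
\[
df_1=\frac{e^{ix}}{2}(\psi\,dz+\phi\,d\bar z),\qquad
d\bar f_2=\frac{e^{-ix}}{2i}(\psi\,dz-\phi\,d\bar z).
\]
These two forms are closed exactly when \eqref{eq:dirac} holds. The spinors for
which $e^{ix}u$ is $\Gamma$-periodic are the sums \eqref{eq:fourier} taken over
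$\fS\cup\{\pm1\}$, and the periods of the two forms vanish exactly when
$a_{-1}=a_1=0$. The same formulae show that $u/\sqrt2$ is the image of
$e^{-ix}f_x$ under a fixed real linear isometry, which gives the last
assertions.
\end{proof}

If $u$ is a spinor so is $u^*=(\bar\psi,-\bar\phi)$, and
$2e^{-ix}(\partial_{\bar z}f_2,\partial_zf_2)=iu^*$. The rotations of $f$ by
$SU(2)$ therefore correspond to the transformations
\begin{equation}\label{eq:su2}
u\mapsto\alpha_1u+\alpha_2u^*,\qquad|\alpha_1|^2+|\alpha_2|^2=1.
\end{equation}
They preserve $|u|$ and $\Delta_f$, and they act on the pair $(\phi,\bar\psi)$
by the standard representation of $SU(2)$. The torus is trinomial when some
transform \eqref{eq:su2} has exactly three non-zero coefficients $a_s$.

\subsection{The order of a branch point.}
We will use a second orthogonal complex structure on $\C^2=\R^4$, namely
$I(\phi,\psi)=(-i\phi,i\psi)$. An \emph{$I$-line} is a real two dimensional
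subspace preserved by $I$.

\begin{lem}\label{lem:local}
Let $u$ be a non-zero spinor.
\begin{enumerate}
\item If $u$ vanishes to order $m\geq1$ at $p$, then
\begin{equation}\label{eq:local}
u(p+w)=(a\bar w^m,a'w^m)+O(|w|^{m+1}),\qquad(a,a')\neq(0,0).
\end{equation}
In particular the zeroes are isolated, and at a zero the image of $du$ is
either $\{0\}$ or an $I$-line.
\item Let $\mu_u=\sum m_p\delta_p$ count the zeroes with their orders. Then, as
distributions,
\begin{equation}\label{eq:subharm}
\Delta\log|u|^2\geq4\pi\mu_u-1.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:dirac} the lowest homogeneous term $(\phi_m,\psi_m)$ of the Taylor
series has $\partial_z\phi_m=0=\partial_{\bar z}\psi_m$. This gives (a).

For (b) put $\Phi=(\bar\phi,\psi)$ and $\tau=|\Phi|^2=|u|^2$. The vector
$2\Phi_{\bar z}=(-i\bar\psi,i\phi)$ is Hermitian orthogonal to $\Phi$ and has
the same length. Hence $\Delta\tau=4|\Phi_z|^2-\tau$ and
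$|\nabla\tau|^2\leq4\tau|\Phi_z|^2$, so that $\Delta\log\tau\geq-1$ where
$\tau>0$. Near a zero $p$ the function $\log\tau+|z|^2/4-2m_p\log|z-p|$ is
bounded by (a) and subharmonic off $p$, so it extends subharmonically across
$p$.
\end{proof}

Part (b) is the local form of the known inequality \eqref{eq:old}.

The $a_s$ are homogeneous coordinates on $\caS(\Gamma,\beta_0)$. Indeed, on
differentiating the formula for $f$ in \cite[\S5.2]{McIR} one finds that, up to
a common factor, $a_{-s_j}=t_j/\prod_{l\neq j}(s_l-s_j)$ in terms of the
coordinates $t_j$ used there. The point $\caL_p$ is $[a_se_s(p)]$. For $k\in\Z$
define the hyperplane
\[
\Theta^{(k)}=\Big\{[a_s]:\sum_{s\in\fS}s^ka_s=0\Big\},
\]
so that $\Theta^{(0)}=\Theta_\infty$ and $\Theta^{(-1)}=\Theta_0$. The
criterion of \cite{McIR} extends to all orders as follows.

\begin{prop}\label{prop:order}
We have $m_p\geq m$ if and only if $\caL_p\in\Theta^{(k)}$ for
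$-m\leq k\leq m-1$. In that case more than $2m$ of the $a_s$ are non-zero. The
highest order of vanishing which occurs in $\caS(\Gamma,\beta_0)$ is $N/2-1$.
\end{prop}

\begin{proof}
The operators $2\partial_{\bar z}$ and $2\partial_z$ multiply $e_s$ by $is$ and
$is^{-1}$. So the derivatives of $\phi$ and $\psi$ of order less than $m$ are,
up to non-zero factors, the sums $\sum s^ka_se_s$ with $-m\leq k\leq m-1$. By
the Vandermonde determinant these $2m$ linear conditions have no non-zero
solution supported on at most $2m$ points of $\fS$. They do have a non-zero
solution when $2m<N$, and $N$ is even.
\end{proof}

\section{The Newton polygon.}

\subsection{The upper bound.}
We use the theorem of Kushnirenko and Bernstein \cite{Kus,Ber} in the following
form (see also \cite[\S5.5]{Ful}). \emph{If two Laurent polynomials in two
variables have all their exponents in a convex lattice polygon $Q$, then the
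intersection multiplicities of their isolated common zeroes in $(\Ct)^2$ add up
to at most $2|Q|$.} Non-isolated common zeroes are permitted, and are not
counted.

The obvious pair to which to apply this is $\phi,\psi$, which cut out
$\Theta_\infty$ and $\Theta_0$. We gain a factor of two by using
$\phi,\bar\phi$ instead, because the branch points force $\phi$ to have further
zeroes.

\begin{prop}\label{prop:upper}
Every weakly conformal HSL torus satisfies \eqref{eq:main}.
\end{prop}

\begin{proof}
Let $Z\subset\C/\Gamma$ be the set of branch points, which is finite by lemma
\ref{lem:local}. Translation by an element of $\Gamma$ multiplies $u$ by
$\pm1$, so there is a smooth map
\[
R=[\phi:\bar\psi]:(\C/\Gamma)\setminus Z\to\CP^1.
\]
By Sard's theorem $R$ has a regular value which differs from the finitely many
points $[a:\bar a']$ given by \eqref{eq:local} at the points of $Z$. After a
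transformation \eqref{eq:su2} we may assume that this value is $[0:1]$. Then
$\phi(p+w)=a\bar w^{m_p}+O(|w|^{m_p+1})$ with $a\neq0$ at each $p\in Z$, and
$d\phi$ is invertible at every other zero of $\phi$.

The map $e^{ix}\phi:\C/\Gamma\to\C$ thus has finitely many zeroes, and their
local degrees add up to $0$. The degree at $p\in Z$ is $-m_p$, and all the
other degrees are $\pm1$. So $\phi$ has at least $\sum m_p$ zeroes outside $Z$.

Now embed $\C/\Gamma$ as the maximal compact subgroup of
$\mathrm{Hom}(\Lambda,\Ct)\simeq(\Ct)^2$. The functions $e^{ix}\phi$ and
$e^{ix}\bar\phi$ extend to Laurent polynomials $F_1,F_2$. Since
$\Delta_f=-\Delta_f$, both have their exponents in the lattice polygon $1+P_f$.
Near a point $p\in\C/\Gamma$ the functions $w=z-p$ and $\bar w$ extend to
holomorphic coordinates $w,\zeta$. If $p\in Z$ the lowest order terms of
$F_1,F_2$ are non-zero multiples of $\zeta^{m_p}$ and $w^{m_p}$. These have no
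common factor, so $p$ is an isolated common zero of multiplicity $m_p^2$. At
the other zeroes of $\phi$ we have $d\phi\wedge d\bar\phi\neq0$, so each of
them is a simple common zero. Therefore
\[
\sum m_p^2+\sum m_p\leq2|P_f|.\qedhere
\]
\end{proof}

\subsection{Trinomial tori.}
Explicit eigenspinors with zeroes on flat tori appear in \cite[\S4.3]{Her}. We
need the following family.

\begin{lem}\label{lem:trinomial}
Let $s_1,s_2,s_3\in\fS$ be distinct and span the triangle $T'$. A torus with
$\phi=\sum_{j=1}^3a_je_{s_j}$ has either no branch points or exactly $2|T'|$ of
them, all simple. The second case occurs for
\begin{equation}\label{eq:kernel}
(a_1,a_2,a_3)=(\bar s_2-\bar s_3,\ \bar s_3-\bar s_1,\ \bar s_1-\bar s_2).
\end{equation}
\end{lem}

\begin{proof}
The vector \eqref{eq:kernel} has non-zero entries and spans the space of linear
relations between the three vectors $(1,\bar s_j)$. So $u(z)=0$ exactly when
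$(a_je_{s_j}(z))_j$ is proportional to it. The set of such $z$ is either empty
or a coset of the subgroup $\{e_{s_1-s_3}=e_{s_2-s_3}=1\}$ of $\C/\Gamma$. The
order of this subgroup is the index of $\Z(s_1-s_3)+\Z(s_2-s_3)$ in $\Lambda$,
which is $2|T'|$. The zeroes are simple by proposition \ref{prop:order}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Proposition \ref{prop:upper} and lemma \ref{lem:trinomial} give
\eqref{eq:main}, the torus with $2|T|$ simple branch points, and
$2|T|\leq B(\Gamma,\beta_0)\leq|P|$. By a theorem of Blaschke and Sas
\cite{Sas}, a plane convex body contains a triangle with at least $3\sqrt3/4\pi$
times its area. The area of a triangle is a convex function of each vertex, so
in $P$ we may take the vertices to be vertices of $P$. This gives the first
inequality in \eqref{eq:twosided}. Finally, three vertices of a parallelogram
span half its area, and so do three alternate vertices of a centrally symmetric
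convex hexagon.
\end{proof}

\begin{rem}\label{rem:weyl}
Take a reduced root system of rank two, scaled so that the half-sum $\rho$ of
its positive roots has length $1$, and put
\[
\phi=\prod_{\alpha>0}\sin\tfrac12\ip{\alpha}{z}.
\]
By Weyl's denominator formula the frequencies of $\phi$ form the Weyl orbit of
$\rho$, which lies on the unit circle. That circle contains infinitely many
rational combinations of the roots. Choose one outside the orbit, rotate it to
$1$, and let $\Lambda$ be generated by the roots, $\rho-1$ and $2$. Then
$(\phi,-2i\phi_z)$ is the spinor of an HSL torus $f$.

Where exactly $m+1$ of the factors vanish, the real function $\phi$ vanishes to
order $m+1$, so $m_p=m$. The left side of \eqref{eq:main} therefore counts the
pairwise intersections of the curves $\{e_\alpha=1\}$ in $\C/\Gamma$. This
number is the sum of the areas $|\cdot|$ of the parallelograms spanned by pairs
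of positive roots, which is the area of the zonotope
$P_f=\sum_{\alpha>0}[-\alpha/2,\alpha/2]$. So \eqref{eq:main} is an equality.
For $A_2$, $B_2$ and $G_2$ the origin is a branch point of order $2$, $3$ and
$5$ respectively.

For $G_2$ one finds $\Area(P_f)=12\sqrt3/7>0.94\pi$. Hence the constant in the
general consequence $\sum m_p(m_p+1)<W/2\pi$ of \eqref{eq:main} cannot be
lowered by as much as $6\%$.
\end{rem}

\section{Tori with many branch points.}

We prove theorem \ref{thm:inverse} by contradiction. Throughout this section we
fix $\e>0$ and suppose that $f_k:\C/\Gamma_k\to\R^4$ is a sequence of tori,
none of them trinomial, such that
\begin{equation}\label{eq:assume}
b(f_k)\geq\e W(f_k),\qquad
\Delta_{f_k}\text{ has no relation of length at most }k.
\end{equation}
We pass to subsequences freely. The standard facts from probability which we
use can be found in \cite{Bil,Bil2}.

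\subsection{Circles.}
By a \emph{circle of frequency} $s\in S^1$ we mean a map
\begin{equation}\label{eq:circle}
c(v)=ae^{iv}(1,\bar s)+a'e^{-iv}(1,-\bar s),\qquad v\in\R/2\pi\Z.
\end{equation}
For each $v$ the map $z\mapsto c(v+\ip{s}{z})$ is a spinor, and $c(-v)$ is a
circle of frequency $-s$. The vectors $(1,\pm\bar s)$ are Hermitian orthogonal
and $I(1,\pm\bar s)=-i(1,\mp\bar s)$. It follows that a non-zero $c$
parameterises a round circle about $0$, of radius
$r=\sqrt{2|a|^2+2|a'|^2}$, in a real plane $\Pi$ for which
\begin{equation}\label{eq:lag}
I\Pi=\Pi^\perp.
\end{equation}
In particular $\Pi$ is not an $I$-line. For each $v$ the vectors $c(v)$ and
$\dot c(v)=dc/dv$ have equal length and span orthogonal $I$-lines. So the
$I$-line $[\dot c(v)]$ through $\dot c(v)$ moves at constant speed along a
great circle in the $2$-sphere of $I$-lines, making one circuit as $v$
increases by $\pi$.

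The transformation \eqref{eq:su2} sends \eqref{eq:circle} to the circle with
the same frequency and coefficients
$\alpha_1(a,a')+\alpha_2s(-\bar a',\bar a)$. Thus for any one circle we can
arrange that $a'=0$.

Pairing $s$ with $-s$ in \eqref{eq:fourier}, and dilating $f_k$, we write its
spinor as
\[
u_k(z)=\sum_{j=1}^{n_k}c_{jk}(\ip{s_{jk}}{z}),\qquad
r_{1k}\geq r_{2k}\geq\ldots>0,\qquad\sum_jr_{jk}^2=1,
\]
where $c_{jk}$ is a circle of frequency $s_{jk}$ and radius $r_{jk}$. We have
$n_k\geq3$. For otherwise a rotation leaves at most three non-zero coefficients
$a_s$, and then exactly three by proposition \ref{prop:order}, so that $f_k$ is
trinomial.

\subsection{Random base points.}
Let $z_k$ be uniformly distributed on $\C/2\Gamma_k$ and define
\[
v_{jk}=\ip{s_{jk}}{z_k}\in\R/2\pi\Z,\qquad U_k(w)=u_k(z_k+w).
\]
The limits of the random spinors $U_k$ will be of the following kind. A
\emph{model field} is a random spinor
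\begin{equation}\label{eq:model}
U(w)=\sum_{j=1}^nc_j(v_j+\ip{s_j}{w})+G(w),\qquad0\leq n\leq\infty.
\end{equation}
Here $c_j$ is a circle of frequency $s_j$ and radius $r_j>0$, the $v_j$ are
independent and uniform, and $G$ is a stationary centred Gaussian spinor
independent of them. The frequencies need not be distinct. We require the
covariance operator $C$ of $G(0)$ on $\R^4$ to satisfy
\begin{equation}\label{eq:cov}
C+ICI^{-1}=\tfrac12(\tr C)\,\mathrm{Id},\qquad\tr C+\sum r_j^2=1.
\end{equation}
The series converges in mean square in every local Sobolev norm, and $U$ is
stationary. By \eqref{eq:cov}, if the range of $C$ lies in an $I$-line then
$C=0$.

\begin{lem}\label{lem:small}
A model field has $\E\big|\log|U(0)|\big|<\infty$, and
$\Prob(U(0)\in d+\ell)=0$ for every $d\in\R^4$ and every $I$-line $\ell$.
\end{lem}

\begin{proof}
Let $X=c_1(v_1)$ if $n\geq1$, and $X=G(0)$ otherwise. Then $X$ is independent
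of $U(0)-X$. In either case $\sup_d\Prob(|X-d|<t)=O(t)$, and the component of
$X$ orthogonal to $\ell$ has no atoms, by \eqref{eq:lag} or \eqref{eq:cov}.
Both properties pass to $U(0)$ by conditioning. Since $\E|U(0)|^2=1$ the lemma
follows.
\end{proof}

The next lemma is our version of Bourgain's de-randomisation \cite{Bou}.

\begin{lem}\label{lem:limit}
Fix $l\geq0$, suppose that $\eta_k=(\sum_{j>l}r_{jk}^2)^{1/2}>0$ for all $k$,
and put
\[
V_k(w)=\eta_k^{-1}\sum_{j>l}c_{jk}(v_{jk}+\ip{s_{jk}}{w}).
\]
Along a subsequence $(v_{1k},\ldots,v_{lk},V_k)$ converges in law, for the
topology of $C^\infty(\C,\R^4)$ on the last factor, to $(v_1,\ldots,v_l,V)$.
The $v_j$ are independent and uniform, and $V$ is a model field independent of
them. The circles of $V$ are the non-zero limits of the $\eta_k^{-1}c_{jk}$
with $j>l$, and their frequencies are the limits of the $s_{jk}$.
\end{lem}

\begin{proof}
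By orthogonality every partial derivative of $V_k$ has mean square at most $1$
at every point. By Sobolev's embedding theorem the laws are tight, so it is
enough to find the finite dimensional distributions of the limit.

First replace the $v_{jk}$ by independent uniform variables $v_j$, and call the
resulting field $\tilde V_k$. Put $c_{jk}=0$ and $s_{jk}=1$ for $j>n_k$. By a
diagonal argument we may assume that $\eta_k^{-1}c_{jk}\to c_j$ and
$s_{jk}\to s_j$ for each $j>l$. If $J_k\to\infty$ slowly enough, then for every
$w$ the part of $\tilde V_k(w)$ with $j\leq J_k$ converges in mean square to
$\sum_{j>l}c_j(v_j+\ip{s_j}{w})$.

The remaining part is independent of $v_1,\ldots,v_{J_k}$. It is a stationary
sum of independent centred terms, each of length at most $(J_k-l)^{-1/2}$. Its
covariance functions are uniformly bounded and uniformly Lipschitz, so they
converge along a subsequence. By Lindeberg's theorem and tightness this part
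converges in law to a stationary Gaussian spinor $G$. The covariance of a
single circle is $r^2/2$ times the orthogonal projection onto its plane, so
\eqref{eq:lag} gives \eqref{eq:cov}. This proves the lemma with $\tilde V_k$ in
place of $V_k$.

Now $\E\exp(i\sum\nu_jv_{jk})=0$ unless $\sum\nu_js_{jk}=0$. By
\eqref{eq:assume}, the joint moments of degree at most $k$ of the variables
$\cos v_{jk}$, $\sin v_{jk}$ and the components of the $V_k(w)$ are the same as
in the independent model. In that model these variables are uniformly
sub-Gaussian, by Hoeffding's inequality. So their moments converge to those of
the limit, and the limit is determined by its moments. The method of moments
completes the proof.
\end{proof}

Branch points could conceivably accumulate in a small part of the torus and be
lost in the limit. Inequality \eqref{eq:subharm} ensures that they are not all
lost.

\begin{lem}\label{lem:persist}
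Suppose that, on some probability space, random spinors with the laws of the
$U_k$ converge almost surely in $C^\infty$ to a model field $U$. Call them
$U_k$ again. Then with positive probability there are zeroes $w_k$ of $U_k$,
for $k$ in a subsequence, which converge to a zero of $U$.
\end{lem}

\begin{proof}
Take a smooth, compactly supported $\chi\geq0$ with $\int\chi=1$ and put
\[
X_k=4\pi\int\chi\,d\mu_{U_k}-\int\log|U_k|^2\,\Delta\chi.
\]
Then $X_k\leq1$ by \eqref{eq:subharm}. The mean of $\log|U_k(w)|^2$ is finite
and independent of $w$, and $\int\Delta\chi=0$. Since $W(f_k)$ is the area of
$\C/\Gamma_k$, it follows that
\[
\E X_k=4\pi b(f_k)/W(f_k)\geq4\pi\e.
\]
If the lemma fails then, almost surely, $\int\chi\,d\mu_{U_k}=0$ for all large
$k$. Also $U\not\equiv0$ almost surely, by lemma \ref{lem:small}. The
subharmonic functions $\log|U_k|^2+|w|^2/4$ are locally uniformly bounded above
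and converge, off a discrete set, to $\log|U|^2+|w|^2/4$. By the compactness
theorem for subharmonic functions \cite[Theorem 4.1.9]{Hor} they converge in
$L^1_{\mathrm{loc}}$. Hence $X_k\to X=-\int\log|U|^2\Delta\chi$ almost surely.
But $\E X=0$ by stationarity and lemma \ref{lem:small}, while Fatou's lemma
applied to $1-X_k$ gives $\E X\geq\limsup\E X_k\geq4\pi\e$.
\end{proof}

\subsection{Zeroes of model fields.}
We need a transversality statement, in the spirit of Bulinskaya's lemma for
random fields.

\begin{lem}\label{lem:sard}
Let $u_t$, $t\in\R$, be a smooth family of spinors. For almost every $t$ the
vector $\partial_tu_t(w)$ lies in the image of $du_t(w)$ at every zero $w$ of
$u_t$.
\end{lem}

\begin{proof}
Consider the zeroes $(t,w)$ at which this fails. If $du_t(w)\neq0$ then it has
rank $2$ by lemma \ref{lem:local}. So $(t,w)\mapsto u_t(w)$ is an immersion
there and the zero is isolated. There are only countably many of these.

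If $du_t(w)=0$ then some real component $F$ of $u_t(w)$ has $\partial_tF\neq0$.
The set $\{F=0,\ \partial_tF\neq0\}$ is a smooth surface, and our zero is a
critical point of the function $t$ on it. The corresponding values of $t$ form
a null set by Sard's theorem.
\end{proof}

\begin{prop}\label{prop:model}
Suppose that the model field \eqref{eq:model} has a zero with positive
probability. Then $G=0$ and $n\in\{2,3\}$. Further, put
$\Sigma(y)=\sum c_j(y_j)$ for $y\in(\R/2\pi\Z)^n$.
\begin{enumerate}
\item If $n=2$ then $\Sigma$ has exactly two zeroes, and at each of them the
image of $d\Sigma$ is an $I$-line.
\item If $n=3$ then the planes $\Pi_1,\Pi_2,\Pi_3$ of the circles are pairwise
transverse.
\end{enumerate}
\end{prop}

\begin{proof}
For a zero $w$ of $U$ let $\ell_w$ be the image of $dU(w)$. It is $\{0\}$ or an
$I$-line.

Let $\xi$ be a unit eigenvector of $C$ with eigenvalue $\lambda>0$, and let
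$w_0\in\Q(i)$. Put $t=\xi\cdot G(w_0)$ and
$\Psi_{w_0}(w)=\lambda^{-1}\E[tG(w)]$. Then $\Psi_{w_0}$ is a spinor, $t$ has a
density, and $U-t\Psi_{w_0}$ is independent of $t$. By lemma \ref{lem:sard} and
Fubini's theorem, almost surely $\Psi_{w_0}(w)\in\ell_w$ for every zero $w$ and
every $w_0\in\Q(i)$. Letting $w_0\to w$ gives $\xi\in\ell_w$. Applying this to
a basis of eigenvectors, we see that the range of $C$ lies in an $I$-line.
Therefore $C=0$, so $G=0$. Since a single circle has no zeroes, $n\geq2$.

Next apply lemma \ref{lem:sard} with $t=v_j$, holding the other phases fixed.
Almost surely, at every zero $w$, the phases $y_j=v_j+\ip{s_j}{w}$ satisfy
$\dot c_j(y_j)\in\ell_w$ for all $j$. Thus $\ell_w$ is an $I$-line and, for
each finite $q\leq n$, the point $(y_1,\ldots,y_q)$ lies in
\[
\caY_q=\{y\in(\R/2\pi\Z)^q:\ [\dot c_1(y_1)]=\ldots=[\dot c_q(y_q)]\}.
\]
If the $q$ great circles $[\dot c_j]$ do not all coincide then $\caY_q$ is
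finite. If they do, it is a finite union of closed curves
$y_j=\pm y_1+\mathrm{const}$. With positive probability $(v_1,\ldots,v_q)$ lies
in the image of the smooth map
\[
\caY_q\times\C\to(\R/2\pi\Z)^q;\qquad(y,w)\mapsto(y_j-\ip{s_j}{w})_j,
\]
and therefore $q\leq\dim\caY_q+2$. So $n\leq3$, and if $n=3$ the three great
circles coincide. Now fix one zero $w$ as above, with phases $y$.

If $n=2$ the image of $d\Sigma(y)$ contains $\ell_w$ and so equals it. By
\eqref{eq:lag} this forces $\Pi_1\neq\Pi_2$. At any zero of $\Sigma$ the value
of $c_1$ lies on the line $\Pi_1\cap\Pi_2$, so the zeroes are $y$ and
$y+(\pi,\pi)$. Translation by $(\pi,\pi)$ changes the sign of $\Sigma$, and (a)
follows.

If $n=3$ then $c_j(y_j)=\kappa_jc_1(y_1)$ and
$\dot c_j(y_j)=\kappa_j'\dot c_1(y_1)$, where $\kappa_j,\kappa_j'$ are non-zero
scalars of equal modulus in the field $\R+\R I$. Since the great circles
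coincide, $\kappa_j'=\pm\kappa_j$, and so $\Pi_j=\kappa_j\Pi_1$. From $U(w)=0$
we get $\kappa_1+\kappa_2+\kappa_3=0$. If two of the $\kappa_j$ had a real
ratio then all three would be real. In that case $U$ would take its values in
$\Pi_1$, which does not contain $\ell_w$. So no ratio is real, and (b) follows
from \eqref{eq:lag}.
\end{proof}

\subsection{Removing the remainder.}

\begin{proof}[Proof of theorem \ref{thm:inverse}]
Apply lemma \ref{lem:limit} with $l=0$, so that $U_k$ converges in law to a
model field $U$. By Skorokhod's representation theorem and lemma
\ref{lem:persist}, $U$ has a zero with positive probability, so proposition
\ref{prop:model} applies. Thus there is an $n\in\{2,3\}$ such that
$c_{jk}\to c_j$ and $s_{jk}\to s_j$ for $j\leq n$, while
$\eta_k=(\sum_{j>n}r_{jk}^2)^{1/2}\to0$. Put
$\Sigma_k(y)=\sum_{j\leq n}c_{jk}(y_j)$.

We may assume that either all the $\eta_k$ are positive or all are zero. In the
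first case apply lemma \ref{lem:limit} again, with $l=n$. The second case
requires $n=3$, because $n_k\geq3$. In that case let $V_k=V$ be any model field
independent of the phases, and note that the phases become independent and
uniform in the limit by \eqref{eq:assume}. In both cases
\[
U_k(w)=\Sigma_k\big((v_{jk}+\ip{s_{jk}}{w})_{j\leq n}\big)+\eta_kV_k(w).
\]
By Skorokhod's theorem we may suppose that
$((v_{jk})_{j\leq n},V_k)\to(v,V)$ almost surely, where $v$ is uniform and $V$
is a model field independent of $v$. Write $y(w)=(v_j+\ip{s_j}{w})_{j\leq n}$,
so that $U(w)=\Sigma(y(w))$.

For $y\in\Sigma^{-1}(0)$ let $Y_y\subset\R^4$ be the set of all $\xi$ for which
there are, along a subsequence, $y_k\to y$ and $\xi_k\to\xi$ with
\begin{equation}\label{eq:zero}
\Sigma_k(y_k)+\eta_k\xi_k=0.
\end{equation}
These sets are closed and are not random. By lemma \ref{lem:persist}, with
positive probability $U$ has a zero $w$ at which $V(w)\in Y_{y(w)}$. This
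remains true after passing to any subsequence. We will show that, along a
suitable subsequence,
\begin{equation}\label{eq:claim}
\text{for almost all }v,\quad
\Prob\big(V(0)\in Y_{y(w)}\mid v\big)=0\ \text{ at every zero }w\text{ of }U.
\end{equation}
This is a contradiction. Indeed $v$ determines the countably many zeroes $w$ of
$U$, and given $v$ each $V(w)$ has the law of $V(0)$.

\emph{The case $n=2$.} Let $y$ be one of the two zeroes of $\Sigma$, let $\ell$
be the image of $d\Sigma(y)$, and let $\varpi$ be the orthogonal projection
onto $\ell$. By the inverse function theorem there are $y_k^*\to y$ with
$\varpi\Sigma_k(y_k^*)=0$. Pass to a subsequence along which
$d_k=-\eta_k^{-1}\Sigma_k(y_k^*)\in\ell^\perp$ either converges to some $d$ or
tends to infinity. Given \eqref{eq:zero}, we have
\[
\eta_k(d_k-\xi_k)=\Sigma_k(y_k)-\Sigma_k(y_k^*)
=(d\Sigma(y)+o(1))(y_k-y_k^*).
\]
Applying $\varpi$ shows that $|y_k-y_k^*|=O(\eta_k)$. Applying $1-\varpi$ then
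shows that $d_k\to(1-\varpi)\xi$. So $Y_y$ is empty or contained in $d+\ell$.
We do the same at the other zero. Since $\ell$ is an $I$-line,
\eqref{eq:claim} follows from lemma \ref{lem:small}.

\emph{The case $n=3$.} For large $k$ the space $\R^4$ is the direct sum of the
planes of $c_{1k}$ and $c_{2k}$. Let $\varpi_{1k},\varpi_{2k}$ be the
projections onto the summands. They converge to projections
$\varpi_1,\varpi_2$, and $\varpi_j\Pi_3=\Pi_j$ by proposition
\ref{prop:model}(b). For $j=1,2$ define
\[
q_{jk}(\theta)=|\varpi_{jk}c_{3k}(\theta)|^2-r_{jk}^2,
\]
which is a linear combination of $1$, $\cos2\theta$ and $\sin2\theta$. Put
$\delta_k=\max(\eta_k,\|q_{1k}\|_\infty,\|q_{2k}\|_\infty)$.

We claim that $\delta_k>0$. Otherwise $n_k=3$, and
$\varpi_{jk}c_{3k}(\theta)$ has constant length $r_{jk}$, so it equals
$-c_{jk}(\pm\theta+\theta_j)$ for some constant $\theta_j$. Replacing $s_{jk}$
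by $-s_{jk}$ where necessary, we obtain
\[
c_{1k}(\theta+\theta_1)+c_{2k}(\theta+\theta_2)+c_{3k}(\theta)=0
\quad\text{for all }\theta.
\]
Rotate by \eqref{eq:su2} so that $c_{3k}$ has $a'=0$ in \eqref{eq:circle}. The
vectors $(1,-\bar s_{1k})$ and $(1,-\bar s_{2k})$ are linearly independent, so
the coefficient of $e^{-i\theta}$ in this identity shows that $a'=0$ for
$c_{1k}$ and $c_{2k}$ as well. Then $f_k$ is trinomial, contrary to our
assumption.

Pass to a subsequence along which $q_{jk}/\delta_k\to q_j$ and
$\eta_k/\delta_k\to\eta$. Then $q_1,q_2,\eta$ are not all zero. Write
$\theta_k\to\theta$ for the third coordinates of $y_k\to y$. Equation
\eqref{eq:zero} implies
$|\varpi_{jk}(c_{3k}(\theta_k)+\eta_k\xi_k)|^2=r_{jk}^2$. Expanding, dividing
by $\delta_k$ and using $\eta_k^2/\delta_k\to0$, we find that every
$\xi\in Y_y$ satisfies
\begin{equation}\label{eq:limit}
q_j(\theta)+2\eta\,(\varpi_jc_3(\theta))\cdot(\varpi_j\xi)=0,\qquad j=1,2.
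\end{equation}
Fix $\xi\neq0$. Under $\theta\mapsto\theta+\pi$ the first term is even and the
second is odd. If $\eta\neq0$ the second term is non-trivial for some $j$,
because $\varpi_j\Pi_3=\Pi_j$. So at least one of the two left hand sides is a
non-zero trigonometric polynomial of degree at most $2$, and \eqref{eq:limit}
has at most four solutions $\theta$.

Let $h(\theta)$ be the probability that $\xi=V(0)$ satisfies \eqref{eq:limit}.
Since $V(0)\neq0$ almost surely, the sum of $h$ over any finite set is at most
$4$. So $h$ vanishes outside a countable set. A zero $y$ of $\Sigma$ is
determined by $y_3$, because $\Pi_1\cap\Pi_2=\{0\}$. Hence only countably many
zeroes $y$ have $h(y_3)>0$. For almost every $v$ in the three dimensional torus
of phases, the orbit $w\mapsto y(w)$ misses all of them. This proves
\eqref{eq:claim}.
\end{proof}

\section{The maximal number of branch points.}

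\begin{proof}[Proof of corollary \ref{cor:exact}]
(a) A relation in $\Delta_f$ is also a relation in $\Gamma^*_{\beta_0}$. So any
torus with $b(f)\geq2|T|$ is trinomial by theorem \ref{thm:inverse}, and then
$b(f)\leq2|T|$ by lemma \ref{lem:trinomial}. The value $2|T|$ is attained, by
the same lemma.

(c) All but a vanishing proportion of the tuples $(\pi_1,\ldots,\pi_r)$ consist
of primes whose norms are distinct odd rational primes. For such a tuple the
Gaussian integers with the same norm as $\beta_0=\prod\pi_j$ are obtained by
conjugating some of the factors and multiplying by a unit. Since
$\bar\pi_j\equiv\pi_j$ modulo $2$, such an integer is congruent to $\beta_0$
modulo $2$ exactly when the unit is $\pm1$. Therefore
\[
\fS=\Big\{\pm\prod_{j\in S}\omega_j:\
\emptyset\neq S\subseteq\{1,\ldots,r\}\Big\},\qquad\omega_j=\bar\pi_j/\pi_j,
\]
and $N=2^{r+1}-2$.

A relation of length at most $K$ in $\fS$ says that $\omega=(\omega_j)$ is a
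zero of one of finitely many non-zero multilinear polynomials. These zeroes
form a closed null set $Z_K\subset(S^1)^r$. Let $D_\e$ be the closed set on
which the triangle with vertices $\omega_1,-\omega_1,\omega_2$ has Euclidean
area at most $2\pi^2\e$. By \eqref{eq:area}, part (a) applies whenever
$\omega\notin Z_{K(\e)}\cup D_\e$. By Hecke's theorem \cite{Hec} the arguments
of the Gaussian primes, ordered by norm, are equidistributed, and hence so is
$\omega$ in $(S^1)^r$. The upper limit of the proportion of exceptions is
therefore at most the measure of $D_\e$, which tends to $0$ with $\e$.

(b) A triangle inscribed in the unit circle has area at most $3\sqrt3/4$. By
lemma \ref{lem:trinomial} and \eqref{eq:area} a trinomial torus thus has
$b(f)\leq\e_0W$. Any other torus satisfying the hypothesis has $b(f)<\e_0W$ by
theorem \ref{thm:inverse}. For sharpness, take $r=3$ above. Given any $K$,
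Hecke's theorem supplies $\omega\notin Z_K$ with $\omega_1,\omega_2,\omega_3$
arbitrarily close to the vertices of an equilateral triangle. The corresponding
torus \eqref{eq:kernel} has no relation of length at most $K$, and its ratio
$b(f)/W$ is arbitrarily close to $\e_0$.
\end{proof}

\begin{rem}
The absence of short relations is used only to make the phases independent in
the limit. It cannot be dropped from theorem \ref{thm:inverse}, since the $B_2$
and $G_2$ tori of remark \ref{rem:weyl}, and all their covers, have a fixed
positive ratio $b(f)/W$ and are not trinomial. We know of no torus, with or
without short relations, for which $b(f)>2|T|$.
\end{rem}

\end{document}
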